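\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}

\title{\textbf{The kinetic limit of the spatial coalescent}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We find the scaling limit of the spatial $\Lambda$-coalescent on $\Z^d$, $d\geq2$, for a large sample taken in a single deme. For every $\Lambda$ that comes down from infinity, the rescaled density of lineages converges to the solution of $\partial_\tau u=\frac1{2d}\nabla^2u-u^2$ that starts from $+\infty$ on the unit $\ell^1$ ball and from $0$ outside. This answers a question of Angel, Berestycki and Limic and of Hammond, and turns the known bounds on the number of ancestors into laws of large numbers. The proof treats each neighbouring deme as a seed bank and stops the genealogy when that bank is filled. We also identify the radius of the occupied region on any graph of bounded degree.
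\end{abstract}

{\small{\bf Keywords}: Spatial coalescent, Multiple mergers, Kinetic limit, Coming down from infinity.}

\section{Introduction}

Many populations live in demes connected by migration. Backward in time, the lineages of a sample walk from deme to deme, and they can merge only when they share one. With binary mergers this genealogy is the structured coalescent of Notohara \cite{No}. Limic and Sturm \cite{LS} added the multiple mergers of Pitman \cite{Pi} and Sagitov \cite{Sa}, and called the result the \textit{spatial $\Lambda$-coalescent}.

Angel, Berestycki and Limic \cite{ABL} discovered that on an infinite graph this process does not come down from infinity, even when all $n$ lineages are sampled in one deme. A few lineages escape to the neighbours before merging, a few of those escape again, and so on. For Kingman's coalescent, they proved that this \textit{cascade} fills a ball of radius $(1+o(1))\log^*n$, where $\log^*$ is the inverse tower function. For Beta coalescents, they placed the radius between two multiples of $\log\log n$. Write $m$ for $\log^*n$ or $\log\log n$ accordingly. On $\Z^d$, they showed that the number of lineages at time $\tau m^2$ lies between two multiples of $m^{d-2}$ if $d\geq3$, and of $\log m$ if $d=2$.

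Two questions remained. First, a heuristic in \cite[Section 1.2]{ABL} predicts that, for a general $\Lambda$, the radius is obtained by iterating the tree length function. Second, it is suggested after Theorem 1.4 of \cite{ABL} that the rescaled system has a Boltzmann--Grad limit, governed by a heat equation with quadratic absorption and a singular initial condition such as a Dirac mass. Hammond \cite[Section 2.2]{Ha} also asks whether such a limit holds. Kinetic limits are known for Brownian particles that are dilute from the start \cite{LN,Sz,HR1,HR2}. They do not apply here, since the system starts from one point and almost all mergers take place before it becomes dilute.

In this paper we answer both questions for every $\Lambda$ that comes down from infinity, with no regularity assumption. The initial condition of the limit is not a Dirac mass, from which the equation has no solution when $d\geq2$ \cite{BF}. It is infinite on the whole unit $\ell^1$ ball. Thus the limit remembers the graph metric, although the diffusion is isotropic. It depends on $\Lambda$ only through the normalization, so the shape of the cloud of remote ancestors cannot be used to detect multiple mergers.

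One step of our method shares an idea with the study of the seed bank tree by Gonz\'alez Casanova, Pe\~naloza and Siri-J\'egousse \cite{GPS}. They cut the tree at the first time that the bank loses a lineage. Until then the bank only fills, and its content measures the length of the active tree. They get the opposite bounds from a model whose bank is full at time zero. We use a similar stopping time along the cascade of \cite{ABL}, with the next deme in the role of the bank, and our upper bound on the cascade resembles their comparison with a full bank. Two difficulties are new: lineages merge inside our bank, and the errors must stay small over an unbounded number of repetitions.

\subsection{Main results}

Let $G$ be an infinite connected graph with degrees at most $\Delta$ and with a root $o$. We write $|x|$ for the distance from $o$ to $x$, and $B(r)=\{x:|x|\leq r\}$. Let $\Lambda$ be a finite measure on $[0,1]$ with mass $\lambda>0$. Each lineage, or \textit{particle}, jumps at rate $1$ to a uniformly chosen neighbour. At a site with $b$ particles, any given $k\geq2$ of them merge at rate $\lambda_{b,k}=\int x^{k-2}(1-x)^{b-k}\Lambda(dx)$. A particle is identified with the \textit{block} of initial particles that it carries.

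We start with $n$ particles at $o$. At time $t$, let $X^n_x(t)$ be the number of particles at $x$, let $N_n(t)$ be their total number, and let $R_n(t)=\max\{|x|:X_x^n(t)>0\}$.

Mergers reduce a population of $q$ particles at the mean rate
$$\gamma(q)=\int_{[0,1]}\frac{qx-1+(1-x)^q}{x^2}\,\Lambda(dx),$$
where the integrand is $q(q-1)/2$ at $x=0$. We use this formula for real $q\geq1$ and set $\gamma=0$ on $[0,1]$. Throughout the paper we assume that
\begin{equation}\label{CDI}
\sum_{b\geq2}\frac1{\gamma(b)}<\infty .
\end{equation}
When $\Lambda(\{1\})=0$, this is equivalent to coming down from infinity \cite{Sc}. Define
$$\psi(q)=q+\gamma(q),\qquad h(q)=\frac{\psi(q)}q,\qquad f(x)=\int_0^x\frac{dq}{h(q)} .$$
The quantity $f(x)$ approximates the length of a tree with $x$ leaves whose lineages are frozen when they emigrate. Powers of $f$ and of its multiples always denote iterates. Our space scale is
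$$m=m_n=\min\{k\geq0:f^k(n)\leq2\}.$$
If $\Lambda(\{0\})>0$, then $f(x)\asymp\log x$ and $m_n=\log^*n+O(1)$. For the $Beta(2-\alpha,\alpha)$ coalescent with $1<\alpha<2$, we have $f(x)\asymp x^{2-\alpha}$ and $m_n=\log\log n/|\log(2-\alpha)|+O(1)$. If $\Lambda(dx)=|\log x|^{p-1}dx$ with $p>1$, then $m_n\sim\log n/(p\log\log n)$.

We now describe the limit. On $\R^d$, $|z|$ is the $\ell^1$ norm and $\B=\{z:|z|<1\}$. Let $\cA$ be the set of continuous, bounded, integrable functions $\varphi:\R^d\to[0,\infty)$. For $\varphi\in\cA$, let $S_\tau\varphi$ be the bounded solution at time $\tau$ of
\begin{equation}\label{PDE}
\partial_\tau u=\frac1{2d}\nabla^2u-u^2
\end{equation}
with initial value $\varphi$. By the maximum principle, $S_\tau\varphi$ increases with $\varphi$ and is at most $1/\tau$. Set $\varphi_j(z)=(j(1-|z|)-1)_+$ and
$$u(\tau,z)=\lim_{j\to\infty}S_\tau\varphi_j(z),\qquad \cM(\tau)=\int_{\R^d}u(\tau,z)\,dz .$$
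This is what we mean by the solution of \eqref{PDE} started from $+\infty$ on $\B$ and from $0$ outside (see \cite{MV} for such initial data). It depends only on $d$. Finally, let $g_d$ be the expected time spent at its starting point by simple random walk on $\Z^d$, and put
$$\kappa=\kappa_n=\begin{cases}(g_d+2/\lambda)\,m_n^{d-2},&d\geq3,\\ (2/\pi)\log m_n,&d=2.\end{cases}$$

\begin{thm}\label{main}
Let $G=\Z^d$ with $d\geq2$, and let $\tau>0$. Then $0<\cM(\tau)<\infty$ and, for every bounded continuous function $g$,
$$\lim_{n\to\infty}\frac1{\kappa_n}\sum_{x\in\Z^d}g\Big(\frac x{m_n}\Big)X^n_x(\tau m_n^2)=\int_{\R^d}g(z)u(\tau,z)\,dz$$
in probability. In particular, $N_n(\tau m_n^2)/\kappa_n\to\cM(\tau)$ in probability.
\end{thm}

The theorem also gives the number $N_n(\infty)$ of lineages that remain distinct forever.

\begin{corollary}\label{forever}
Let $G=\Z^d$ with $d\geq3$. Then $\cM(\infty)=\lim_{\tau\to\infty}\cM(\tau)$ is positive, and $N_n(\infty)/\kappa_n\to\cM(\infty)$ in probability.
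\end{corollary}

Our second theorem concerns fixed times. One of its parts uses the condition
\begin{equation}\label{power}
h(Lq)\geq cL^\beta h(q)\quad\text{for all }L,q\geq1,\text{ with some }c>0,\ \beta\in(0,1),
\end{equation}
which holds for the Kingman and Beta coalescents. On $\Z^d$, let $\rho(t)$ be the supremum, over all finite initial configurations, of the mean number of particles at the origin at time $t$. It is finite by Lemma \ref{chain} below.

\begin{thm}\label{fixed}
Fix $t>0$ and let $n\to\infty$.
\begin{itemize}
\item[i)] $R_n(t)/m_n\to1$ in probability.
\item[ii)] Under \eqref{power}, the sequence $N_n(t)/|B(m_n)|$ is tight in $(0,\infty)$.
\item[iii)] If $G=\Z^d$ with $d\geq1$, then $N_n(t)/m_n^d\to2^d\rho(t)/d!$ in probability.
\end{itemize}
\end{thm}

Part i) is the radius predicted in \cite{ABL}. Part ii) gives the order of $N_n(t)$ on every graph. On a regular tree, the upper and lower bounds of \cite[Theorems 1.1 and 1.3]{ABL} differ by an unbounded factor. Table \ref{tab} collects the results for the lattice.

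\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|}
\hline
Time & Number of lineages, $d=2$ & Number of lineages, $d\geq3$\\ \hline
$t$ & $2\rho(t)\,m^2$ & $(2^d/d!)\,\rho(t)\,m^d$\\ \hline
$\tau m^2$ & $(2/\pi)\,\cM(\tau)\log m$ & $(g_d+2/\lambda)\,\cM(\tau)\,m^{d-2}$\\ \hline
$\infty$ & $1$ & $(g_d+2/\lambda)\,\cM(\infty)\,m^{d-2}$\\ \hline
\end{tabular}
\caption{The phases of the spatial coalescent on $\Z^d$. Each entry is an equivalent in probability.}
\label{tab}
\end{table}

Sections \ref{secfill} and \ref{secextent} bound the cascade from below and from above. Section \ref{secdilute} treats dilute initial conditions. The two theorems are proved in Section \ref{secnumber}. Constants $c,C$ may change from line to line and never depend on $n$.

\section{The time to fill a deme}\label{secfill}

We begin with some facts used throughout. Taylor's formula gives, for $q>1$,
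$$\frac{\gamma(q)}{q(q-1)}=\int_{[0,1]}\int_0^1(1-s)(1-sx)^{q-2}\,ds\,\Lambda(dx),$$
which is non-increasing in $q$ and at most $\lambda$. Hence
\begin{equation}\label{doubling}
\psi(q)\leq(1+\lambda)q^2\quad(q\geq1),\qquad h(2q)\leq3h(q)\quad(q\geq2).
\end{equation}
The function $\psi$ is convex, so $h$ is non-decreasing. By \eqref{CDI}, $T(q)=\int_q^\infty dr/\psi(r)$ is finite. Since $\log q\leq2h(q)T(\sqrt q)$,
\begin{equation}\label{hlog}
\lim_{q\to\infty}h(q)/\log q=\infty .
\end{equation}
Thus $f$ is concave, increasing, unbounded and $o(x)$, with $f(x)=x$ on $[0,1]$ and $f(x)<x$ for $x>1$. In particular, $m_n$ is finite and tends to infinity. Monotonicity of $h$ also yields
\begin{equation}\label{key}
f(c\,\psi(x))\leq f(x)+\frac{c\,\psi(x)}{h(x)}=f(x)+cx\qquad\text{for all }c,x>0.
\end{equation}

We use two couplings. In the \textit{marked} coalescent some particles carry a mark, and a merger produces a marked particle when at least one participant is marked. By sampling consistency \cite[Section 1.3]{ABL}, the marked particles form a spatial $\Lambda$-coalescent. Write $\|X\|=\sum_x|X_x|$. Marking two finite configurations $X(0),Y(0)$ inside their maximum, we obtain coalescents with
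\begin{equation}\label{contract}
\|(X(t)-Y(t))_+\|\leq\|(X(0)-Y(0))_+\|\qquad\text{for all }t,
\end{equation}
and likewise with $X$ and $Y$ exchanged.

In the second coupling, each initial particle receives an independent walk, and each block follows the walk of its least element. The coalescent is then dominated by the \textit{free} system formed by all the walks. The number of particles lost is at most the number of pairs of walks that have met.

Our first lemma says that constant factors in $f$ hardly change $m$.

\begin{lemma}\label{iter}
Let $A\geq1$ and $\eps\in(0,1)$. As $n\to\infty$,
$$(Af)^{\lceil(1+\eps)m\rceil}(n)=O(1)\qquad\text{and}\qquad(f/A)^{\lfloor(1-\eps)m\rfloor}(n)\to\infty .$$
Under \eqref{power}, $(Af)^m(n)=O(1)$ and $\lim_{l\to\infty}\liminf_{n\to\infty}(f/A)^{m-l}(n)=\infty$.
\end{lemma}

\begin{proof}
For $1\leq l\leq m$ we have
\begin{equation}\label{back}
f^{m-l}(n)>f^{-(l-1)}(2),
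\end{equation}
and the right side tends to infinity with $l$. Let $g$ be $f$ or $f/A$, and let $F=Ag$. Fix an integer $j>2/\eps$, and then $K\geq2$ such that $A^{j+1}g(y)\leq y\vee K$ for all $y$. By concavity, $F^{j+1}\leq A^{j+1}g^{j+1}\leq g^j\vee K$. So, by induction,
$$F^{(j+1)i}(n)\leq g^{ji}(n)\vee K\qquad(i\geq0).$$
The first claim follows with $g=f$ and $i=\lceil m/j\rceil$, since $F(K)\leq K$. For the second, take $g=f/A$ and $i=\lceil(1-\eps)m/j\rceil$. Then $m-(j+1)i\to\infty$ and \eqref{back} applies.

Under \eqref{power}, for $L,x\geq1$ we have $f(Lx)=f(L)+L\int_1^xdq/h(Lq)\leq CL^{1-\beta}f(x)$. Choose $L$ such that $F(Lx)\leq Lg(x)$ for all $x\geq1$. By induction, $F^k(n)\leq L(g^k(n)\vee1)$ for all $k$. Together with \eqref{back}, this gives the last two claims.
\end{proof}

The result of this section is the following.

\begin{prop}\label{lower}
There are constants $A_0,C\geq1$, depending only on $\Lambda$ and $\Delta$, with the following property. If $K\geq2$ and $(f/A_0)^{|x|}(n)\geq K$, then for all $t>0$ and all integers $1\leq j\leq K$,
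\begin{equation}\label{lower1}
\P(X_x^n(t)<j)\leq t\psi(j)+C(1+1/t)\,T(K/2).
\end{equation}
Consequently, for all $\eps\in(0,1)$, $t>0$ and $j\geq1$,
\begin{equation}\label{lower2}
\limsup_{n\to\infty}\max_{|x|\leq(1-\eps)m}\P(X_x^n(t)<j)\leq t\psi(j).
\end{equation}
\end{prop}

It comes from repeating one step, in which a neighbour serves as the bank. We stop before the losses of the bank can compete with its inflow.

\begin{lemma}\label{step}
There are constants $A_0,C\geq1$ such that the following holds. Let $x,y$ be neighbours, let $a$ be an integer with $f(a)\geq A_0$, and set $b=\lceil f(a)/A_0\rceil$. Then $b\leq a/2$. Moreover, if a coalescent $X$ has $X_x(0)\geq a$, there is a stopping time $\sigma$ such that
$$\E[\sigma]+\P(X_y(\sigma)<b)\leq C\int_{b/2}^a\frac{dq}{\psi(q)} .$$
\end{lemma}

\begin{proof}
Mark $a$ particles at $x$. Erase a mark whenever its particle makes a jump other than from $x$ to $y$. Let $U$ and $V$ count the marked particles at $x$ and at $y$. Then $V$ increases by one at rate $U/\deg x$. When either count equals $i$, it decreases by $j$ at a rate $r(i,j)$ satisfying
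\begin{equation}\label{rates}
\sum_jj\,r(i,j)=\psi(i),\qquad\sum_jj^2r(i,j)\leq(1+\lambda)i^2 .
\end{equation}
The inequality follows from $\sum_kk(k-1)\binom ik\lambda_{i,k}=\lambda i(i-1)$. Define
$$\sigma=\inf\{t\geq0:V(t)=b\ \text{ or }\ U(t)\leq2\Delta\psi(b)\}.$$

i) We first build a submartingale. Separate the jumps with $j\leq i/2$ from the others, whose total rate is at most $4(1+\lambda)$. By \eqref{doubling} and \eqref{rates},
$$\sum_jr(i,j)\big(f(i)-f(i-j)\big)\leq\frac{\psi(i)}{h(i/2)}+4(1+\lambda)f(i)\leq C_0\,i$$
for some $C_0$ depending only on $\Lambda$. Before $\sigma$, the drift of $V$ is at least $U/\Delta-\psi(b)\geq U/(2\Delta)$. Hence $Z=f(U)+2\Delta C_0V$ is a submartingale up to $\sigma$. The same drift bound shows that the bank controls the length of the tree at $x$:
\begin{equation}\label{length}
\E\Big[\int_0^\sigma U(t)\,dt\Big]\leq2\Delta\,\E[V(\sigma)]\leq2\Delta b .
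\end{equation}
Take $A_0=4(1+2\Delta+2\Delta C_0)$, and note that $b\leq2f(a)/A_0\leq a/2$. If $U\leq2\Delta\psi(b)$ and $V\leq b$, then \eqref{key} gives
\begin{equation}\label{drop}
Z\leq(1+2\Delta+2\Delta C_0)\,b\leq f(a)/2=Z(0)/2 .
\end{equation}

ii) Next we bound $\E[\sigma]$, by the argument of \cite{Sc}. Let $\phi(i)=\int_0^idq/\psi(q\vee b)$. Before $\sigma$ we have $U>b$, so $\phi(U)-\phi(U-j)\geq j/\psi(U)$. The drift of $\phi(U)$ is therefore at most $-1$, and
$$\E[\sigma]\leq\phi(a)\leq2\int_{b/2}^a\frac{dq}{\psi(q)} .$$

iii) By concavity, $f(i)-f(i-j)\leq jf(i)/i$. So, by \eqref{rates}, the predictable quadratic variation of the martingale part of $Z$ grows at rate at most $C(f(a)^2+U)$ before $\sigma$. On $\{V(\sigma)<b\}$, this martingale has fallen by at least $f(a)/2$, because of \eqref{drop}. Chebyshev's inequality and \eqref{length} give
$$\P(V(\sigma)<b)\leq C\,\E[\sigma]+\frac{Cb}{f(a)^2}\leq C\,\E[\sigma]+\frac Cb .$$
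Finally, $1/b\leq(1+\lambda)b/\psi(b)\leq(1+\lambda)\phi(a)$, and $X_y\geq V$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lower}]
Let $n_0=n$ and $n_{k+1}=\lceil f(n_k)/A_0\rceil$. Then $n_k\geq(f/A_0)^k(n)\geq K$ for $k\leq|x|$, and $f(n_k)\geq A_0$ for $k<|x|$. Apply Lemma \ref{step} with $a=n_0,n_1,\dots$ along a geodesic from $o$ to $x$. We use the strong Markov property after each step and stop at the first failure.

Since $n_{k+1}\leq n_k/2$, no point lies in more than two of the intervals $(n_{k+1}/2,n_k]$. Thus the probability of a failure and the mean total duration are both at most $CT(K/2)$. By Markov's inequality, $x$ holds at least $K$ particles at some time before $t$, except with probability $C(1+1/t)T(K/2)$. At the first such time, mark $j$ of them. The first jump or merger among these occurs at rate at most $\psi(j)$, which proves \eqref{lower1}. Lemma \ref{iter} then gives \eqref{lower2}.
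\end{proof}

\section{The extent of the cascade}\label{secextent}

We now show that the cascade stops at distance $(1+o(1))m$.

\begin{prop}\label{upper}
For all $t,\eps>0$,
\begin{equation}\label{upper1}
\lim_{n\to\infty}\E\Big[\sum_{|x|>(1+\eps)m}X_x^n(t)\Big]=0 .
\end{equation}
Under \eqref{power}, we also have $\E[N_n(t)]=O(|B(m)|)$.
\end{prop}

Two lemmas lead to this result. The first reduces it to a chain of differential inequalities. Such comparisons with an ordinary differential equation are familiar for coalescents, see \cite{BBL,JKR}. For a coalescent $X$ with finitely many particles, set
$$w_x(t)=\frac{\E[X_x(t)]}{\deg x},\qquad W_k(t)=\max_{|x|\geq k}w_x(t).$$
Define $v(t)>1$ by $\int_{v(t)}^\infty dq/\gamma(q)=t$.

\begin{lemma}\label{chain}
The functions $W_k$ are Lipschitz and, almost everywhere,
$$W_0'\leq W_0-\psi(W_0),\qquad W_k'\leq W_{k-1}-\psi(W_k)\quad(k\geq1).$$
In particular, $W_k(t)\leq v(t)$ for all $k$ and all $t>0$, whatever the initial configuration.
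\end{lemma}

\begin{proof}
The forward equation and Jensen's inequality give
$$w_x'\leq\frac1{\deg x}\sum_{y\sim x}w_y-\frac{\psi(w_x\deg x)}{\deg x}\leq\max_{y\sim x}w_y-\psi(w_x).$$
The $w_x$ are uniformly Lipschitz and summable, so $W_k$ is Lipschitz and the maximum is attained. If $W_k$ is differentiable at $t$ and $W_k(t)=w_x(t)$ with $|x|\geq k$, then $W_k'(t)=w_x'(t)$. This proves the inequalities. The last claim follows from $W_k\leq W_0$ and $W_0'\leq-\gamma(W_0)$.
\end{proof}

In the rest of this section $X=X^n$, so $W_0(0)\leq n$ and $W_k(0)=0$ for $k\geq1$. The second lemma compares each level with a bank that is full from the start: it receives at time zero more than all its future inflow.

\begin{lemma}\label{full}
Let $k\geq1$ and $a\geq2$ satisfy $h(a)\geq24k$. Then
$$\sup_{t\geq0}W_k(t)\leq a+(24f)^k(n).$$
\end{lemma}

\begin{proof}
Put $\hat h(q)=h(q\vee a)$, $\hat\psi(q)=q\hat h(q)$ and $\hat f(x)=\int_0^xdq/\hat h(q)$. Then $\hat f(x)\leq\min(f(x),x/h(a))$ and, by \eqref{doubling}, $\hat\psi(2q)\leq6\hat\psi(q)$ for all $q$. Inequality \eqref{key} also holds for $\hat f$ and $\hat\psi$.

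Let $Y_i=(W_i-a)_+$. Where $Y_i>0$, we have $\psi(W_i)\geq a+\hat\psi(Y_i)$. Lemma \ref{chain} therefore gives, almost everywhere,
$$Y_0'\leq Y_0-\hat\psi(Y_0)\leq-\tfrac16\hat\psi(Y_0),\qquad Y_i'\leq Y_{i-1}-\hat\psi(Y_i)\quad(i\geq1).$$
For $0\leq i\leq k$, set $c_i=\frac16-\frac{2i}{h(a)}\in[\frac1{12},\frac16]$, and let $Z_i$ solve
$$Z_i'=-c_i\hat\psi(Z_i),\qquad Z_i(0)=(24f)^i(n).$$
We prove by induction that $Y_i\leq Z_i$, which implies the lemma. The case $i=0$ is clear.

Suppose that $Y_i\leq Z_i$ for some $i<k$. The inflow to level $i+1$ after time $t$ is then at most
$$\Phi(t)=\int_t^\infty Z_i(s)\,ds=\frac{\hat f(Z_i(t))}{c_i}.$$
Let $y=2\Phi$. By \eqref{key},
$$\hat f\Big(\frac{c_{i+1}}2\hat\psi(y)\Big)\leq\frac y{h(a)}+\frac{c_{i+1}\,y}2=\frac{c_i\,y}2=\hat f(Z_i).$$
As $\hat f$ is strictly increasing, $y'=-2Z_i\leq-c_{i+1}\hat\psi(y)$. Also $y(0)\leq24f(Z_i(0))=Z_{i+1}(0)$. Hence $2\Phi\leq Z_{i+1}$ at all times.

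The function $\bar Y=Z_{i+1}-\Phi$ is thus at least $Z_{i+1}/2$, and
$$\bar Y'=Z_i-c_{i+1}\hat\psi(Z_{i+1})\geq Y_i-\hat\psi(Z_{i+1}/2)\geq Y_i-\hat\psi(\bar Y).$$
Since $Y_{i+1}(0)=0$, comparison yields $Y_{i+1}\leq\bar Y\leq Z_{i+1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{upper}]
From $W_{i+1}'\leq W_i$ we get
\begin{equation}\label{tail}
W_{k+j}(t)\leq\frac{t^j}{j!}\,\sup_{s\leq t}W_k(s).
\end{equation}
Take $k=\lceil(1+\eps)m\rceil$ and $a=e^m$. By \eqref{hlog}, $h(a)\geq24k$ for large $n$. Lemmas \ref{full} and \ref{iter} then give $\sup_sW_k(s)\leq2e^m$. So the mean number of particles at distance at least $k+\eps m$ is at most
$$2e^m\Delta^{k+1}\sum_{j\geq\eps m}\frac{(\Delta t)^j}{j!}=\exp\{-\eps m\log m+O(m)\}.$$
As $\eps$ is arbitrary, \eqref{upper1} follows.

Now assume \eqref{power}. Then $xT(x)\leq Cx/h(x)\leq Cf(x)$ for $x\geq1$. For $x\geq2$, the change of variables $q=v(s)$ gives
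$$\int_0^t(x\wedge v(s))\,ds\leq2t+\int_2^\infty\frac{x\wedge q}{\gamma(q)}\,dq\leq2t+C\big(f(x)+xT(x)\big)\leq Af(x),$$
where $A\geq1$ depends on $t$. After enlarging $A$, the left side is at most $Af(x)$ for $x\leq2$ too. Since $W_{k+1}'\leq W_k\leq v$, induction gives $\sup_{s\leq t}W_k(s)\leq(Af)^k(n)$. For $k=m$ this is bounded, by Lemma \ref{iter}. Using \eqref{tail},
$$\E[N_n(t)]\leq\Delta v(t)|B(m)|+C|B(m)|\sum_{j\geq1}\frac{(\Delta t)^j}{j!}.\qedhere$$
\end{proof}

\section{The dilute phase}\label{secdilute}

In this section $G=\Z^d$ with $d\geq2$, and $p_s(x,y)$ is the transition function of one particle. We use the following classical estimates, for $s\geq1$ (see \cite{LL}):
\begin{equation}\label{llt}
p_s(x,y)\leq\frac C{s^{d/2}},\qquad \sum_z|p_s(x,z)-p_s(y,z)|\leq\frac{C|x-y|}{\sqrt s},
\end{equation}
and $p_s(x,y)\geq cs^{-d/2}$ if $|x-y|\leq d\sqrt s$. When $d=2$, $p_s(0,0)\sim1/(\pi s)$. The mean number of sites visited by time $s$ is $O(s)$, and it is $O(s/\log s)$ when $d=2$ \cite{DE}.

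Let $\ell_s$ be the time that two independent walks $\xi,\xi'$ spend together before $s$, and let $H(s)=\E_{0,0}[e^{-\lambda\ell_s}]$. Two particles merge at rate $\lambda$ while they share a site. The identity $1-e^{-\lambda\ell_s}=\lambda\int_0^se^{-\lambda(\ell_s-\ell_r)}d\ell_r$ shows that
\begin{equation}\label{renewal}
\P_{x,y}(\text{the two particles have merged by time }s)=\lambda\int_0^sp_{2r}(x,y)H(s-r)\,dr .
\end{equation}
Taking $x=y$, we find that the Laplace transform of $H$ at $q$ is $q^{-1}(1+\lambda\int_0^\infty e^{-qr}p_{2r}(0,0)dr)^{-1}$. As $H$ is monotone, Karamata's Tauberian theorem gives $\frac\lambda2H(s)\to(g_d+2/\lambda)^{-1}$ if $d\geq3$, and $\frac\lambda2H(s)\sim\pi/\log s$ if $d=2$. Therefore
\begin{equation}\label{Hkappa}
\frac\lambda2H(s)\sim\frac{m^{d-2}}\kappa\qquad\text{whenever }\log s\sim2\log m .
\end{equation}
This kind of effective pair rate appears in \cite{BK,LS}.

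For a finite, possibly random, configuration $X$, let $\cC_\tau X$ and $\cF_\tau X$ be the states at time $\tau m^2$ of the coalescent and of the free system started from $X$. Put $[X]=\kappa^{-1}\sum_xX_x\delta_{x/m}$. For a sequence of random configurations, indexed by $n$, and for $\varphi\in\cA$, define
$$D(X,\varphi)=\sup_{r>0}\ \limsup_{n\to\infty}\ \E\Big[\sum_Q\Big|[X](Q)-\int_Q\varphi\Big|\Big],$$
where $Q$ runs over the cubes $r(z+[0,1)^d)$, $z\in\Z^d$. If $D(X,\varphi)=0$, then $\int g\,d[X]\to\int g\varphi$ in probability for every bounded continuous $g$.

Let $\Pi(\varphi)$ be the Poisson configuration with intensity $\theta(x)=\kappa\int_{(x+[0,1)^d)/m}\varphi$. Since $\kappa\to\infty$, we have $D(\Pi(\varphi),\varphi)=0$. We call an intensity $\theta$ \textit{$A$-bounded} if $\|\theta\|_1\leq A\kappa$ and $\|\theta\|_\infty\leq A\kappa m^{-d}$. Free motion preserves this property, and $\Pi(\varphi)$ has it when $\|\varphi\|_1\vee\|\varphi\|_\infty\leq A$.

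\begin{prop}\label{dilute}
For all $\varphi\in\cA$ and $\tau>0$, we have $D(\cC_\tau\Pi(\varphi),S_\tau\varphi)=0$.
\end{prop}

This is a lattice counterpart of \cite{LN,Sz,HR1,HR2}, and it is related by duality to the super-Brownian limits of \cite{CDP,CK}. We need it for multiple mergers, so we give a direct proof. It combines an estimate over a short time (Lemma \ref{short}) with a stability property (Lemma \ref{stable}). Both rest on a count of encounters. Say that some walks are \textit{connected} by time $s$ if the graph joining those that have met in $[0,s]$ is connected.

\begin{lemma}\label{meet}
Let $\theta$ be $A$-bounded, $\tau>0$ and $k\in\{2,3,4\}$. For $k$ independent walks and large $n$,
$$\sum_{x_1,\dots,x_k}\theta(x_1)\cdots\theta(x_k)\,\P_{x_1,\dots,x_k}(\text{connected by time }\tau m^2)\leq CA^k\tau^{k-1}\kappa,$$
where $C$ depends only on $d$ and $\lambda$.
\end{lemma}

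\begin{proof}
Condition on the increments of the walks. Given $x_i$, walk $j$ meets walk $i$ for exactly $V_{ij}$ values of $x_j$, where $V_{ij}$ is the number of sites visited by their difference. Fix a spanning tree and sum over the starting points, leaves first. This gives at most $\|\theta\|_1\|\theta\|_\infty^{k-1}\prod V_{ij}$, the product being over the edges of the tree.

By H\"older's inequality, the mean of this product is at most $\E[V_{12}^{k-1}]$. Ordering $k-1$ visited sites by their hitting times and using the strong Markov property, we get $\E[V_{12}^{k-1}]\leq(k-1)!\,\E[V_{12}]^{k-1}$. Finally, $\E[V_{12}]\leq C\tau m^d/\kappa$ for large $n$.
\end{proof}

Let $P_\tau$ be the semigroup generated by $\frac1{2d}\nabla^2$. Recall that $0\leq S_\tau\varphi\leq P_\tau\varphi$ and
\begin{equation}\label{duhamel}
S_\tau\varphi=P_\tau\varphi-\int_0^\tau P_{\tau-\sigma}\big((S_\sigma\varphi)^2\big)\,d\sigma .
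\end{equation}

\begin{lemma}\label{short}
If $\varphi\in\cA$ and $\|\varphi\|_1\vee\|\varphi\|_\infty\leq A$, then $D(\cC_\delta\Pi(\varphi),S_\delta\varphi)\leq CA^3\delta^2$ for all $\delta>0$, where $C$ depends only on $d$ and $\lambda$.
\end{lemma}

\begin{proof}
Let $X=\cC_\delta\Pi(\varphi)$. Let $X^{(k)}_x$ be the number of $k$-sets of initial particles that lie, at time $\delta m^2$, in one block located at $x$. A block of size $b$ contributes $1-b+\binom b2=\binom{b-1}2\leq\binom b3$ to $X-X^{(1)}+X^{(2)}$. By sampling consistency, the Mecke formula for Poisson processes and Lemma \ref{meet},
\begin{equation}\label{triples}
\E\|X-X^{(1)}+X^{(2)}\|\leq\E\|X^{(3)}\|\leq CA^3\delta^2\kappa
\end{equation}
for large $n$. Fix a cube $Q$ and put $\Sigma_k=\kappa[X^{(k)}](Q)$ for $k=1,2$.

i) We compute the means. The central limit theorem gives $\E[\Sigma_1]/\kappa\to\int_QP_\delta\varphi$. For pairs, we decompose according to the time and place of the merger and reverse the two walks. We obtain
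$$\E[\Sigma_2]=\frac\lambda2\int_0^{\delta m^2}\sum_zq_s(z)\,p_{\delta m^2-s}(z,mQ)\,ds,\qquad q_s(z)=\E_{z,z}\big[\theta(\xi_s)\theta(\xi'_s)e^{-\lambda\ell_s}\big].$$
Let $s=\sigma m^2$ with $\sigma>0$, let $z/m\to w$, and put $s'=m^2/(\log m)^2$. Replacing $\ell_s$ by $\ell_{s'}$ changes $q_s(z)$ by at most $\|\theta\|_\infty^2(H(s')-H(s))$, and $H(s')-H(s)=o(H(m^2))$ by \eqref{Hkappa}. The probability that $\xi_{s'}$ or $\xi'_{s'}$ is further than $m/(\log m)^{1/4}$ from $z$ is $O((\log m)^{-3/2})$, which is also $o(H(m^2))$. The Markov property at $s'$ and the central limit theorem now give
$$q_s(z)=\kappa^2m^{-2d}H(m^2)\big((P_\sigma\varphi(w))^2+o(1)\big).$$
Moreover, $q_s(z)\leq A^2\kappa^2m^{-2d}H(s)$, and $\int_0^{\eps m^2}H(s)ds\sim\eps m^2H(m^2)$ for every $\eps>0$. The measures $m^{-d}\sum_zp_{\delta m^2-s}(z,mQ)\delta_{z/m}$ have bounded mass and converge weakly to $P_{\delta-\sigma}\mathbf 1_Q(w)\,dw$. We may thus pass to the limit, and \eqref{Hkappa} yields
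$$\lim_{n\to\infty}\frac{\E[\Sigma_2]}\kappa=\int_0^\delta\int_QP_{\delta-\sigma}\big((P_\sigma\varphi)^2\big)(w)\,dw\,d\sigma .$$

ii) We show that $\mathrm{Var}(\Sigma_k)=O(\kappa)$. Expand $\Sigma_k^2$ as a sum over pairs of $k$-sets. Two overlapping sets contribute only if their union lies in one block, so these terms have total mean $O(\kappa)$ by Lemma \ref{meet}.

For two disjoint sets, consistency reduces the computation to a coalescent with $2k$ particles. Drive it, and two independent coalescents with $k$ particles each, by the same walks. We can make them agree unless a walk of the first group meets a walk of the second. The two products of indicators then differ only if all $2k$ walks are connected. By the Mecke formula and Lemma \ref{meet}, the disjoint terms have total mean $\E[\Sigma_k]^2+O(\kappa)$.

iii) By i) and ii), $[X^{(1)}-X^{(2)}](Q)$ converges in $L^2$ to $\int_Q\tilde\varphi$, where
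$$\tilde\varphi=P_\delta\varphi-\int_0^\delta P_{\delta-\sigma}\big((P_\sigma\varphi)^2\big)\,d\sigma .$$
By \eqref{duhamel}, $\|P_\sigma\varphi-S_\sigma\varphi\|_1\leq A^2\sigma$, and hence $\|\tilde\varphi-S_\delta\varphi\|_1\leq A^3\delta^2$. With \eqref{triples}, this bounds the contribution to $D$ of any finite family of cubes by $CA^3\delta^2$. Since $X\leq\cF_\delta\Pi(\varphi)$, the other cubes contribute at most twice the integral of $P_\delta\varphi$ over their union, which can be made arbitrarily small.
\end{proof}

\begin{lemma}\label{stable}
Let $\varphi,\chi\in\cA$, and let $X$ be dominated by a Poisson configuration with $A$-bounded intensity. Then, for all $\delta>0$,
$$D(\cC_\delta X,\chi)\leq D(X,\varphi)+D(\cC_\delta\Pi(\varphi),\chi).$$
\end{lemma}

\begin{proof}
Let $Y=\Pi(\varphi)$, and enlarge $A$ so that its intensity is $A$-bounded too. Fix $\eta\in(0,\delta)$ and $r>0$. For each cube $Q$ of side $r$, match as many particles of $X$ in $mQ$ as possible with particles of $Y$ in $mQ$. The mean number of unmatched particles is at most $(D(X,\varphi)+o(1))\kappa$.

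By \eqref{llt}, the free walks of a matched pair can be coupled to agree at time $\eta m^2$, except with probability $Cr/\sqrt\eta$. By Lemma \ref{meet} with $k=2$, we have $\E\|\cF_\eta X-\cC_\eta X\|\leq CA^2\eta\kappa$, and the same holds for $Y$. Gluing these couplings, we get
$$\limsup_{n\to\infty}\frac{\E\|\cC_\eta X-\cC_\eta Y\|}\kappa\leq D(X,\varphi)+\frac{CAr}{\sqrt\eta}+CA^2\eta .$$
By \eqref{contract}, the same bound holds for a coupling of $\cC_\delta X$ and $\cC_\delta Y$. Let $r\to0$ and then $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{dilute}]
Let $A=\|\varphi\|_1\vee\|\varphi\|_\infty$, $\delta=\tau/k$ and $e_i=D(\cC_{i\delta}\Pi(\varphi),S_{i\delta}\varphi)$, so that $e_0=0$. The configuration $\cC_{i\delta}\Pi(\varphi)$ is dominated by $\cF_{i\delta}\Pi(\varphi)$, which is Poisson with $A$-bounded intensity. Both norms of $S_{i\delta}\varphi$ are at most $A$. Lemmas \ref{stable} and \ref{short} give $e_{i+1}\leq e_i+CA^3\delta^2$. Thus $e_k\leq CA^3\tau^2/k$, and $k$ is arbitrary.
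\end{proof}

\section{Number of lineages}\label{secnumber}

We now combine the estimates on the cascade with those on the dilute phase.

\subsection{Fixed times}

\begin{proof}[Proof of Theorem \ref{fixed}]
i) The upper bound is \eqref{upper1}. Let $0<\eta<t$. By \eqref{lower2}, a given site at distance $\lfloor(1-\eps)m\rfloor$ is occupied at time $\eta$ with probability at least $1-\eta-o(1)$. A particle there makes a Poisson number of further jumps by time $t$, with mean less than $t$. As $\eta$ and $\eps$ are arbitrary, the lower bound follows.

ii) Proposition \ref{upper} bounds the mean. Let $0<\eta<t$. By \eqref{lower1} and Lemma \ref{iter}, there is $l$ such that $\P(X_x^n(\eta)=0)\leq2\eta$ for all $x\in B(m-l)$ and all large $n$. So, with probability at least $1-4\eta$, at least half of these sites are occupied at time $\eta$. Choose one particle at each occupied site. The number of them that stay in place until time $t$ is binomial with success probability $e^{-(t-\eta)}$, and those particles remain distinct. It remains to note that $|B(m-l)|\geq(\Delta+1)^{-l}|B(m)|$.

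iii) We have $|B(r)|\sim2^dr^d/d!$. By \eqref{upper1}, $\limsup_n\E[N_n(t)]/m^d\leq2^d\rho(t)/d!$. It therefore suffices to prove the matching lower bound in probability.

Fix $\eps>0$. By \eqref{contract}, there is $j$ such that, starting from $j$ particles at each site of $B(j)$, the mean number of particles at the origin at time $t$ exceeds $\rho(t)-\eps$. By continuity, this is also true at time $t-\eta$ for all small $\eta$.

Let $Y$ be a coalescent started from $j$ particles at each site of $B((1-\eps)m)$. For $|x|\leq(1-\eps)m-j$, let $\zeta_x$ count the blocks of $Y(t-\eta)$ at $x$ that contain a particle from $x+B(j)$. These variables are uniformly bounded, and their mean exceeds $\rho(t)-\eps$. Their covariances tend to $0$ with the distance, because two groups of particles evolve independently until they meet. By Chebyshev's inequality, with probability tending to one,
$$\|Y(t-\eta)\|\geq(\rho(t)-2\eps)\,|B((1-\eps)m)| .$$
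By \eqref{contract}, we can arrange that $N_n(t)\geq\|Y(t-\eta)\|-\|(Y(0)-X^n(\eta))_+\|$. By \eqref{lower2}, the last term has mean at most $j(\eta\psi(j)+o(1))|B(m)|$. Let $\eta\to0$ and then $\eps\to0$.
\end{proof}

\subsection{Diffusive times}

From now on $G=\Z^d$ with $d\geq2$. We must control the system between times $1$ and $\eps m^2$, when it is not yet dilute. The next lemma adapts the pairing argument of Bramson and Griffeath \cite{BG}.

\begin{lemma}\label{density}
For all $s\geq1$, we have $\rho(s)\leq C/(sH(s))$.
\end{lemma}

\begin{proof}
The function $\rho$ is finite by Lemma \ref{chain}, and non-increasing by comparison with the free system. Let $L$ be an integer with $L^2\leq s$. By \eqref{renewal}, two particles in a cube of side $L$ merge within time $L^2$ with probability at least $2\pi_L$, where $\pi_L=cH(s)L^{2-d}$. We claim that, for all $t>0$,
\begin{equation}\label{recursion}
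\rho(t+L^2)\leq(1-\pi_L)\rho(t)+\pi_LL^{-d}.
\end{equation}

Let $Q$ be a large cube tiled by cubes of side $L$, and let $\eps>0$. By \eqref{contract}, some finite initial configuration gives a mean of at least $\rho(t+L^2)-\eps$ at every site of $Q$ at time $t+L^2$. Let $N$ be the number of particles in $Q$ at time $t$. Pair them inside each tile, which gives at least $(N-|Q|L^{-d})/2$ disjoint pairs. By consistency, the mean number of blocks formed by these $N$ particles at time $t+L^2$ is at most $(1-\pi_L)\rho(t)|Q|+\pi_L|Q|L^{-d}$. The mean number of other particles in $Q$ at that time is at most $\rho(t)\sum_{y\notin Q}p_{L^2}(y,Q)=o(|Q|)$. Dividing by $|Q|$, and letting $|Q|\to\infty$ and $\eps\to0$, proves \eqref{recursion}.

By \eqref{recursion}, $\rho$ passes from $2(L/2)^{-d}$ to $2L^{-d}$ within time $CL^2/\pi_L\leq CL^d/H(s)$. In the same way, it passes from $\rho(1)$ to $2$ within time $C/H(s)$. Summing over powers of two, we find $C_1\geq1$ such that $\rho(C_1L^d/H(s))\leq2L^{-d}$ whenever $L$ is a power of two with $L^2\leq s$. If $sH(s)\geq C_1$, take the largest power of two with $C_1L^d\leq sH(s)$. Otherwise, use $\rho(s)\leq\rho(1)$.
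\end{proof}

\begin{lemma}\label{confine}
Let $\eps,\delta\in(0,1/2)$ and $X^*=\cF_\eps X^n(\eps m^2)$. Then
$$\limsup_{n\to\infty}\frac1\kappa\,\E\Big[\sum_{|x|>(1+\delta)m}X_x^*\Big]\leq C\eps^2\delta^{-6},$$
with $C$ independent of $\eps$ and $\delta$. Moreover, $\E[N_n(\tau m^2)]=O(\kappa)$ for every $\tau>0$.
\end{lemma}

\begin{proof}
Let $J$ be the first integer with $2^{1-J}\eps m^2<2$. Set $s_j=2^{1-j}\eps m^2$ for $0\leq j<J$ and $s_J=1$. Set also $r_j=(1+\frac\delta2+\frac\delta22^{-j/4})m$. Let $b_j$ be the mean number of particles outside $B(r_j)$, in $X^n(s_j)$ if $j\geq1$ and in $X^*$ if $j=0$. By \eqref{upper1}, $b_J\to0$. Comparison with the free system on $[s_{j+1},s_j]$ gives
$$b_j\leq b_{j+1}+|B(2m)|\,\rho(s_{j+1})\,\P_0\big(|\xi_{s_j-s_{j+1}}|>r_j-r_{j+1}\big).$$
By Lemma \ref{density} and \eqref{Hkappa}, $|B(2m)|\rho(s_{j+1})\leq Cm^d/(s_jH(m^2))\leq C\kappa2^j/\eps$. A sixth moment bound shows that the probability is at most
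$$\frac{Cs_j^3}{(\delta2^{-j/4}m)^6}\leq C\eps^3\delta^{-6}2^{-3j/2}.$$
Summing over $j$ proves the first claim. Next, $\E[X^*_x]\leq\rho(\eps m^2)$ for all $x$, so
$$\E[N_n(\eps m^2)]=\E\|X^*\|\leq|B(2m)|\,\rho(\eps m^2)+b_0=O(\kappa).$$
Since $N_n$ is non-increasing, the second claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We place $X^n$ between two dilute systems.

i) We begin with the lower bound. Fix $j$ and $\eta>0$, and take $\Pi(\varphi_j)$ independent of $X^n(\eta)$. For large $n$, its intensity $\theta$ is supported in $B((1-\eps)m)$ for some $\eps>0$, and $\|\theta\|_\infty\to0$. By \eqref{lower2},
$$\E\|(\Pi(\varphi_j)-X^n(\eta))_+\|\leq\sum_x\big(\theta(x)\P(X^n_x(\eta)=0)+\theta(x)^2\big)\leq(\eta+o(1))\|\varphi_j\|_1\kappa .$$
Run both configurations for time $\tau m^2-\eta$ under the coupling \eqref{contract}. Then run the first for a further time $\eta$, during which it makes at most $\eta\|\varphi_j\|_1\kappa$ jumps on average. We obtain
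$$\E\|(\cC_\tau\Pi(\varphi_j)-X^n(\tau m^2))_+\|\leq(2\eta+o(1))\|\varphi_j\|_1\kappa .$$
As $\eta$ is arbitrary, Proposition \ref{dilute} gives $\|S_\tau\varphi_j\|_1\leq\liminf_n\E[N_n(\tau m^2)]/\kappa$. So $\cM(\tau)$ is finite by Lemma \ref{confine}, and it is clearly positive. Letting $j\to\infty$ in the same comparison, we get, for continuous $g$ with $0\leq g\leq1$ and all $\eps'>0$,
\begin{equation}\label{liminf}
\lim_{n\to\infty}\P\Big(\int g\,d[X^n(\tau m^2)]<\int g(z)u(\tau,z)\,dz-\eps'\Big)=0 .
\end{equation}

ii) We record two properties of $\cM$. By \eqref{duhamel},
\begin{equation}\label{mass}
0\geq\frac d{d\tau}\|S_\tau\varphi\|_1\geq-\|S_\tau\varphi\|_\infty\|S_\tau\varphi\|_1 .
\end{equation}
Since $S_\tau\varphi\leq1/\tau$, the function $\cM(\tau)$ is non-increasing and $\tau\cM(\tau)$ is non-decreasing. Hence $\cM$ is continuous on $(0,\infty)$.

Next, \eqref{PDE} is invariant under the scaling $u\mapsto r^{-2}u(\tau/r^2,z/r)$. Any $\varphi\in\cA$ with compact support in $\B$ lies below some $\varphi_j$. Therefore
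\begin{equation}\label{scaling}
\|S_\tau\varphi\|_1\leq r^{d-2}\cM(\tau/r^2)\qquad\text{if $\varphi\in\cA$ has compact support in }r\B .
\end{equation}

iii) We turn to the upper bound. Take $\eps,\delta$ and $X^*$ as in Lemma \ref{confine}, with $2\eps<\tau$, and let $\Gamma=B((1+\delta)m)$. Given $X^n(\eps m^2)$, the particles of $X^*$ are independent. By \eqref{llt}, their laws are bounded pointwise by $p^*=C(\eps m^2)^{-d/2}$.

We generate them in turn by rejection, from an independent sequence of i.i.d.\ uniform points of $\Gamma$. For a particle coming from $x$, first decide whether it lands in $\Gamma$. If it does, examine unused points $y$ of the sequence, accepting each with probability $p_{\eps m^2}(x,y)/p^*$, until one is accepted. Each particle uses $|\Gamma|p^*\leq C\eps^{-d/2}$ points on average. By Lemma \ref{confine}, the mean total number of points used is at most $C_\eps\kappa$.

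Let $L\geq1$. Keep the initial segment of the sequence whose length is an independent Poisson variable with mean $L\kappa$. It forms a Poisson configuration with constant intensity $L\kappa/|\Gamma|\leq CL\kappa m^{-d}$ on $\Gamma$. For large $n$, this is dominated by $\Pi(\varphi)$, for some fixed $\varphi\in\cA$ with compact support in $(1+2\delta)\B$. By Markov's inequality,
$$\P\big(X^*\mathbf 1_\Gamma\leq\Pi(\varphi)\big)\geq1-2C_\eps/L-o(1).$$
Recall that $X^n(2\eps m^2)\leq X^*$. On the event above, \eqref{contract} gives
$$N_n(\tau m^2)\leq\|\cC_{\tau-2\eps}\Pi(\varphi)\|+\sum_{x\notin\Gamma}X_x^* .$$
By Proposition \ref{dilute} and \eqref{scaling}, the first term divided by $\kappa$ converges in probability to a constant that is at most
$$(1+2\delta)^{d-2}\,\cM\Big(\frac{\tau-2\eps}{(1+2\delta)^2}\Big).$$
This bound does not depend on $L$. The second term is controlled by Lemma \ref{confine}. Let $L\to\infty$, then $\eps\to0$, then $\delta\to0$. By continuity of $\cM$, for all $\eps'>0$,
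\begin{equation}\label{limsup}
\lim_{n\to\infty}\P\big(N_n(\tau m^2)/\kappa>\cM(\tau)+\eps'\big)=0 .
\end{equation}
Applying \eqref{liminf} to $g$ and to $1-g$, and using \eqref{limsup}, proves the theorem for $0\leq g\leq1$. The general case follows by linearity.
\end{proof}

\begin{proof}[Proof of Corollary \ref{forever}]
For $d\geq3$ and $\varphi\in\cA$, the function $\tau\mapsto\|P_\tau\varphi\|_\infty$ is integrable on $(0,\infty)$. By \eqref{mass},
$$\cM(\infty)\geq\|\varphi_2\|_1\exp\Big\{-\int_0^\infty\|P_\tau\varphi_2\|_\infty\,d\tau\Big\}>0 .$$
By \eqref{llt}, two independent walks meet after time $s$ with probability at most $Cs^{1-d/2}$, whatever their starting points. Attach free walks to the particles present at time $m^2$, and let $\tau>1$. The difference $N_n(\tau m^2)-N_n(\infty)$ is at most the number of pairs of these walks that meet after time $\tau m^2$.

By Theorem \ref{main}, the event $\{N_n(m^2)\leq2\cM(1)\kappa\}$ has probability tending to one. On this event, the conditional mean of that number of pairs is at most
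$$C\kappa^2\big((\tau-1)m^2\big)^{1-d/2}\leq C\kappa\,(\tau-1)^{1-d/2}.$$
Apply Theorem \ref{main} at time $\tau$, and let $\tau\to\infty$.
\end{proof}

\end{document}
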